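\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathbb K}
\newcommand{\p}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\DU}{\mathcal D_2^{\rm U}}
\newcommand{\Leb}{\mathrm{Leb}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Undecidability of Sums of Two Standard Uniform\\ Random Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study which distributions can arise as the sum of two standard uniform random variables with arbitrary dependence. For three or more summands, convex order gives the answer. We prove that for two summands the problem is undecidable. This holds even for distributions with a bounded number of atoms, all in one fixed real number field, and with rational probabilities. If the atoms are also rational, the problem is decidable and PSPACE-complete. It follows that joint mixability and complete mixability are undecidable for each fixed number $n\ge3$ of summands.
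\end{abstract}

\section{Introduction}

Let $F_1,\dots,F_n$ be distributions on $\R$. Which distributions can $X_1+\dots+X_n$ have if $X_i\sim F_i$ and the dependence is left free? We write $\D_n(F_1,\dots,F_n)$ for the set of these distributions, and $\D_n^{\rm U}$ when every margin is ${\rm U}[0,1]$. The question belongs to the theory of measures with given margins (Strassen, 1965), and it underlies risk aggregation under dependence uncertainty (Embrechts et al., 2013). The margins are \emph{jointly mixable} if $\D_n(F_1,\dots,F_n)$ contains a point mass. Characterizing this property for $n\ge3$ is listed as open in the survey of Wang (2015).

Mao, Wang and Wang (2019) proved that for $n\ge3$ the set $\D_n^{\rm U}$ consists of the distributions dominated by ${\rm U}[0,n]$ in convex order. For a distribution with finitely many atoms, this is a finite list of inequalities. For $n=2$, convex order is not sufficient (Mao and Wang, 2015). Mao, Wang and Wang settled several classes, including unimodal densities, two atoms, and three equally spaced atoms, and left the determination of $\DU$ open. Chaudhary and Khandelwal (2026) recently described $\DU$ by an infinite family of bounds on sums of tail probabilities, derived from Kantorovich duality. One violated bound excludes a distribution, but membership requires all the bounds. One would still hope for a criterion that can be checked in finitely many steps, at least for distributions with finitely many atoms.

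We show that no such criterion exists. Our results concern two cases. In Section~\ref{sec:alg} the atoms are algebraic numbers, and we prove that no algorithm decides membership in $\DU$, even when the number of atoms is bounded. In Section~\ref{sec:rat} the atoms are rational, and we prove that the problem is PSPACE-complete. Section~\ref{sec:app} deduces that joint mixability and complete mixability are undecidable.

The closest earlier hardness results concern permutations rather than couplings. Haus (2015) proved that it is NP-complete to decide whether the columns of an integer matrix can be rearranged to give constant row sums. Recognizing the diagonal sums of a permutation matrix is also NP-complete, whereas for doubly stochastic matrices the same question is a linear program of size polynomial in the matrix; see Nordh (2017). Undecidability is known for translation-invariant extensions of measures on $\Z^2$, where it comes from tilings (Goldstein et al., 2017). Our problem has only two real random variables.

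The proof views a coupling as a stationary motion on an interval with finitely many step sizes. Watching the motion at its returns to a short subinterval gives a motion of the same kind, with new step sizes. We choose the steps so that this operation reproduces them and, at the same time, performs one step of a counter machine. Induction on subintervals goes back to Rauzy (1979), and Boshernitzan and Kornfeld (1995) used it to find a self-similar interval translation map. A structure that carries its own description from one scale to the next is the idea behind the fixed-point tilings of Durand et al.\ (2012). The rational case is related to the PSPACE-completeness of bounded one-counter automata (Fearnley and Jurdzi\'nski, 2015). Those automata have control states, which our motions lack.

We do not optimize the number of atoms, which is large. Our argument also does not determine whether membership is decidable for step densities with rational parameters.

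\section{Preliminaries and notation}\label{sec:prel}

For a measure $\nu$ on $\R$, let $|\nu|$ be its total mass and $\tau_z\nu$ its translate by $z$. Lebesgue measure on $[0,L]$ is denoted by $\Leb_L$. The set $\DU$ is closed under weak convergence, because the set of couplings is weakly compact. Elements of a real number field are given by their rational coordinates in a fixed basis, so arithmetic and comparisons are computable.

Let $E\subset\R$ be finite. A \emph{circulation} on $[0,L]$ with \emph{steps} in $E$ is a family of measures $(\nu_z)_{z\in E}$ such that
\[
\sum_{z\in E}\nu_z=\sum_{z\in E}\tau_z\nu_z\le\Leb_L .
\]
The common value of the two sums is its \emph{load}. Its \emph{frequency} is the function $f(z)=|\nu_z|$, and its \emph{mass} is $\sum_z f(z)$. We call $f$, or the circulation, \emph{balanced} if $\sum_z f(z)\chi(z)=0$ for every $\Q$-linear map $\chi:\R\to\R$. This amounts to finitely many linear equations in $f$ with rational coefficients, one for each element of a basis of the $\Q$-span of $E$.

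\begin{lemma}\label{lem:circ}
Suppose that $0\notin E$, $f:E\to[0,\infty)$ and $\sum_z f(z)\le L$. The distribution
\begin{equation}\label{eq:G}
G=\sum_{z\in E}\frac{f(z)}L\,\delta_{1+z/L}+\Big(1-\sum_{z\in E}\frac{f(z)}L\Big)\delta_1
\end{equation}
belongs to $\DU$ if and only if there is a circulation on $[0,L]$ with frequency $f$.
\end{lemma}

\begin{proof}
Put $U=L(1-Y)$ and $U'=LX$. Then $X,Y$ are standard uniform exactly when $U,U'$ are uniform on $[0,L]$, and $X+Y=1+(U'-U)/L$. Given a coupling with $X+Y\sim G$, let $\nu_z=L\,\p(U\in\cdot\,,\,U'-U=z)$ for $z\in E\cup\{0\}$. Both sums over $E$ equal $\Leb_L-\nu_0$. Conversely, given a circulation, let $\nu_0$ be $\Leb_L$ minus its load, and define $(U,U')$ by the same formula.
\end{proof}

The main tool is the following induction. Let $N>L'>0$ and $E=E^+\cup\{-N\}$, where $E^+$ is a finite set of positive numbers. We call $-N$ the \emph{return}. A \emph{bundle} is a multiset $B$ of elements of $E^+$ whose \emph{remainder}
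\[
z(B)=\sum_{z\in B}z-N
\]
lies in $[-L',L']$. There are finitely many bundles. The multiplicity of $z$ in $B$ is written $B(z)$.

\begin{lemma}\label{lem:ind}
For every circulation on $[0,N+L']$ with steps in $E$ and frequency $f$, there are measures $\rho_B$, indexed by the bundles, such that
\begin{gather}
\sum_B\rho_B=\sum_B\tau_{z(B)}\rho_B\le\Leb_{L'},\label{eq:ind1}\\
f(-N)=\sum_B|\rho_B|\qquad\text{and}\qquad f(z)=\sum_B B(z)|\rho_B|,\quad z\in E^+.\label{eq:ind2}
\end{gather}
\end{lemma}

\begin{proof}
We may assume that the mass $x$ is positive. There is a stationary Markov chain $(P_j)_{j\in\Z}$ with $x\,\p(P_0\in\cdot\,,\,P_1-P_0=z)=\nu_z$ for $z\in E$. Call $j$ a landing time if $P_j-P_{j-1}=-N$. At such a time $P_j\in[0,L']$. The other steps are bounded below by a positive constant, so the landing times have bounded gaps, and the positive steps between two consecutive landing times form a bundle. Let
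\[
\rho_B=x\,\p(P_0\in\cdot\,,\ 0\text{ is a landing time, and the next bundle is }B).
\]
Then $\sum_B\rho_B=\tau_{-N}\nu_{-N}\le\Leb_{L'}$. By stationarity, $\tau_{z(B)}\rho_B$ is given by the same formula with ``previous'' in place of ``next''. This proves \eqref{eq:ind1} and the first part of \eqref{eq:ind2}. For the second part, split the event $\{P_1-P_0=z\}$ according to the last landing time $j\le0$ and the bundle starting there, and shift $j$ to $0$.
\end{proof}

Grouping the measures $\rho_B$ by remainder gives a circulation on $[0,L']$, which we call the \emph{induced} circulation.

The construction can be reversed. Given measures satisfying \eqref{eq:ind1}, put each bundle $B$ in some order, move $\rho_B$ through the steps of $B$, and finish with the return. Before the return, each path increases from a point of $[0,L']$ to a point of $[N,N+L']$, so it stays in $[0,N+L']$. The resulting family is called a \emph{lift}. It has frequency \eqref{eq:ind2}, and it is a circulation provided that its load is at most Lebesgue measure.

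\begin{lemma}\label{lem:semi}
Among finitely supported distributions with algebraic atoms and rational probabilities, those outside $\DU$ form a recursively enumerable set.
\end{lemma}

\begin{proof}
For $M\in\N$, ask whether there are $I,J$ uniform on $\{0,\dots,M-1\}$ and $S\sim G$ with $|I+J+1-MS|\le1$. This is a finite linear program with rational data. If $S=X+Y$ with $X,Y$ standard uniform, then $I=\lfloor MX\rfloor$ and $J=\lfloor MY\rfloor$ solve it. Conversely, given a solution and an independent standard uniform $U$, the variables $(I+U)/M$ and $(J+1-U)/M$ are standard uniform and their sum is within $1/M$ of $S$. As $\DU$ is closed, $G\notin\DU$ if and only if one of these programs is infeasible.
\end{proof}

\section{Distributions with algebraic atoms}\label{sec:alg}

The results are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}.

\subsection{Main results}\label{sec:main}

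\begin{theorem}\label{th:main}
There are an integer $m$ and a real number field $\K$ for which the following problem is undecidable. Given a distribution
\[
G=\sum_{j=1}^m p_j\delta_{s_j},\qquad s_j\in\K,\quad p_j\in\Q,
\]
determine whether there are standard uniform random variables $X,Y$ with $X+Y\sim G$. More precisely, the problem is many-one equivalent to the complement of the halting problem.
\end{theorem}

The known criteria for two and three atoms combine polynomial inequalities with integrality conditions. For example, a distribution with mean $1$ and two atoms at distance $b$ belongs to $\DU$ if and only if $kb=1$ for some $k\in\N$ (Mao, Wang and Wang, 2019). Criteria of this form cannot cover all distributions with $m$ atoms.

\begin{corollary}\label{cor:semialg}
For $m$ as in Theorem~\ref{th:main}, the set of $(s,p)\in\R^{2m}$ with $\sum_jp_j\delta_{s_j}\in\DU$ is not the union of a recursively enumerable family of semialgebraic sets defined over $\Q$.
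\end{corollary}

\subsection{Proofs of the main results}\label{sec:proofs}

We use a two-counter machine with a finite set of states, an initial state $q_0$ and a halting state. Each other state is of one of two kinds.
\begin{itemize}
\item An \emph{update} state adds $1$ or $-1$ to one counter and passes to a state $q'$.
\item A \emph{test} state passes to $q'$ if a specified counter is zero, and to a state $q''\ne q'$ otherwise.
\end{itemize}
A zero counter is never decremented. On input $c\in\N$, the machine starts from the configuration $(q_0,c,0)$. By Minsky (1967), there is such a machine whose set of halting inputs is many-one complete among recursively enumerable sets. We fix one.

The first lemma turns the halting problem into a question about the largest mass of a circulation. The second turns that question into one about a single distribution.

\begin{lemma}\label{lem:machine}
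There is an algebraic number $\theta\in(0,10^{-7}]$ with the following property. Put
\[
\lambda=\theta^2,\qquad W=\frac1{1-\lambda},\qquad x^*=\frac{2\lambda W}{1-12\lambda}.
\]
From $c$ one can compute a set $E_0\subset\Q(\theta)\cap[-1,1]$, of size bounded independently of $c$, with $\pm1\in E_0$ and $0\notin E_0$, such that:
\begin{enumerate}[(i)]
\item if the machine halts on $c$, every circulation on $[0,W]$ with steps in $E_0$ has mass less than $x^*$;
\item otherwise, there is a balanced circulation on $[0,W]$ with steps in $E_0$ and mass $x^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $W=1+\lambda W$, Lemma~\ref{lem:ind} applies with $N=1$ and $L'=\lambda W$. After dividing by $\lambda$, the induced circulation lives on $[0,W]$ again. We construct step sets $E_0,E_1,\dots$ so that this operation takes $E_k$ to $E_{k+1}\cup\{0\}$, where $E_k$ records the configuration at time $k$.

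\medskip\noindent\emph{Step 1: the number $\lambda$.}
Let $e\ge2$ be an integer, to be fixed in Step 3. Let $\gamma\in(3/2,2)$ solve $\gamma^e(2-\gamma)=1$, and set
\[
\lambda=2-\gamma=\gamma^{-e}<(2/3)^e,\qquad\theta=\sqrt\lambda,\qquad V=\{0\}\cup\{\pm\gamma^{-j}:0\le j\le e\}.
\]
For each $v\in V$, the number $\lambda v$ is a sum of three elements of $V$. Indeed, $\lambda v\in V$ for $v\in\{0,\pm1\}$, and otherwise $\lambda v=v+v+(-\gamma v)$. Hence
\begin{equation}\label{eq:nine}
\text{each of $v$, $\lambda v$ and $\lambda^2v$ is a sum of nine elements of $V$.}
\end{equation}
So multiplication by the exponentially small number $\lambda$ takes a bounded number of additions.

\medskip\noindent\emph{Step 2: rows and instructions.}
For each state $q$ we introduce two \emph{token slots} $(q,+)$ and $(q,-)$, and \emph{register slots} $(q,r,v)$ for $r\in\{1,2,3,4\}$ and $v\in V$. A \emph{row} is a partial function $d$ from the slots to $[-\theta,\theta]$. It \emph{represents} the configuration $(q,c_1,c_2)$ with \emph{stored values} $d_3,d_4$ if:
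\begin{itemize}
\item the two tokens of $q$ are defined, their values sum to zero, and no other token is defined;
\item $d(q,r,v)=d_rv$ for all $r$ and $v$, where $d_1=\theta\lambda^{c_1}$ and $d_2=\theta\lambda^{c_2}$.
\end{itemize}
Register slots of other states may or may not be defined.

An \emph{instruction} $\iota$ consists of a multiset $S_\iota$ of $11$ slots that it reads, a constant $\kappa_\iota\in\{0,-\theta\}$, and possibly a target slot $t(\iota)$. It is \emph{applicable} to $d$ if all slots in $S_\iota$ are defined. Its \emph{result} is then
\[
\operatorname{res}(\iota,d)=\frac1\lambda\Big(\kappa_\iota+\sum_{y\in S_\iota}d(y)\Big).
\]

Each non-halting state $q$ has the instructions (a)--(c) below, and the halting state has none. Every instruction of $q$ reads both tokens of $q$, the slots listed, and enough copies of $(q,1,0)$ to make $11$ slots. Its constant is $0$ unless stated otherwise. We give the results for a row representing $(q,c_1,c_2)$.
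\begin{enumerate}[(a)]
\item \emph{Copying.} Take a possible successor $\bar q$ of $q$, a register $r$ and $v\in V$. Let $\delta\in\{-1,0,1\}$ be the amount that $q$ adds to counter $r$, with $\delta=0$ for $r=3,4$. By \eqref{eq:nine}, write $\lambda^{1+\delta}v=v_1+\dots+v_9$ with $v_j\in V$. One instruction reads the slots $(q,r,v_j)$ and has target $(\bar q,r,v)$. Its result is $\lambda^\delta d_rv$.
\item \emph{Tokens.} If $q$ is an update state, two instructions read no further slots and have targets $(q',\pm)$. Their result is $0$. If $q$ tests counter $r$, two instructions read $(q,r,1)$, have constant $-\theta$ and targets $(q',\pm)$. Their result is $\theta(\lambda^{c_r}-1)/\lambda$. Two more read $(q,r,\pm1)$ and have targets $(q'',\pm)$, with matching signs. Their results are $\pm\theta\lambda^{c_r-1}$.
\item \emph{Output.} For $r=3,4$, one instruction reads $(q,r,1)$ and has no target. Its result is $d_r/\lambda$.
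\end{enumerate}

Because of the tokens, exactly the instructions of the current state are applicable. At a test state, the two token instructions for the wrong successor have results of absolute value at least $1/(2\theta)$. We say that these \emph{fail}, and that all other applicable instructions \emph{fire}. Form a new row by writing the result of each firing instruction into its target, and leaving the other slots undefined. No slot is written twice, and all written values lie in $[-\theta,\theta]$. The new row represents the next configuration, with the same stored values.

\medskip\noindent\emph{Step 3: coding by real numbers.}
Let $R$ be the number of instructions plus two. Introduce symbols $A_1,\dots,A_R$, and a symbol $C_y$ for each slot $y$. The number of symbols is $n_0=O(e)$.

Assign positive integers to the symbols, one at a time, so that no nontrivial integer combination with coefficients of $\ell^1$-norm at most $300$ vanishes. Each choice must avoid at most $300(2n_0+1)^{300}$ values, so all the integers can be taken at most $n_1=300(2n_0+1)^{300}+1$. Multiply them by $\eta=10^{-4}/n_1$. The symbols are now rational numbers in $(0,10^{-4}]$, and
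\begin{equation}\label{eq:sep}
\text{every nontrivial combination of $\ell^1$-norm at most $300$ has absolute value at least $\eta$.}
\end{equation}
Since $1/\eta$ grows polynomially in $e$ and $\theta$ decays exponentially, we can fix $e$ so that $\theta\le\eta/1000$. In particular $\theta\le10^{-7}$.

Let $w=1/(13-\lambda)$, so that $13w=1+\lambda w$. Define
\[
\alpha_i=w-11A_i+\lambda A_i\quad(1\le i\le R),\qquad
\beta_\iota=w-\sum_{y\in S_\iota}C_y+\lambda C_{t(\iota)}+\kappa_\iota,
\]
where $C_{t(\iota)}$ is read as $0$ if $\iota$ has no target. Put $\sigma_{i,3}=\alpha_i$, and let $\sigma_{1,4},\dots,\sigma_{R,4}$ list the numbers $\beta_\iota$, $1$ and $-1$.

We run $R$ rows in parallel. Row $i$ has stored values
\begin{equation}\label{eq:stored}
d_r=\lambda(\sigma_{i,r}-w-A_i),\qquad r=3,4.
\end{equation}
At time $0$, each row represents $(q_0,c,0)$, with token values $0$ and only the slots of $q_0$ defined. Let $T\le\infty$ be the halting time. For finite $k\le T$, let $d_i^k$ be row $i$ at time $k$, and put
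\[
\mu_{i,y}^k=w+A_i+C_y+d_i^k(y)
\]
for each defined slot $y$. We call the numbers $\alpha_i$, $\beta_\iota$ and $\mu^k_{i,y}$ the \emph{pieces} at time $k$. Let $E_k$ consist of these pieces together with $1$ and $-1$. If $T<\infty$, let $E_{T+1}=\emptyset$. The set $E_0$ is computable from $c$, lies in $\Q(\theta)$, and has bounded size.

The \emph{labels} of $\alpha_i$, $\beta_\iota$ and $\mu^k_{i,y}$ are the formal expressions $-11A_i$, $-\sum_{y\in S_\iota}C_y$ and $A_i+C_y$. Each piece is within $2\theta$ of $w$ plus the value of its label. In particular, it is within $0.0012$ of $1/13$.

\medskip\noindent\emph{Step 4: the bundles.}
Fix a finite $k\le T$. We claim that the bundles of $E_k$ are $\{1\}$ and certain multisets of $13$ pieces, and that the remainders of the latter form exactly the set $\lambda E_{k+1}$.

The step $1$ can only occur alone, with remainder $0$. Twelve pieces sum to less than $0.94$ and fourteen to more than $1.05$, so every other bundle has $13$ pieces. Their labels must cancel formally. Otherwise, by \eqref{eq:sep}, the remainder would have absolute value at least $\eta-26\theta-\lambda>\lambda W$.

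Add up the coefficients of the symbols $A_i$, and separately those of the symbols $C_y$. This shows that there are $11$ times as many $\mu$-pieces as $\alpha$-pieces, and $11$ times as many $\mu$-pieces as $\beta$-pieces. So there is one $\alpha_i$ and one $\beta_\iota$, and cancellation forces the multiset to be
\[
B=\{\alpha_i,\beta_\iota\}\cup\{\mu^k_{i,y}:y\in S_\iota\}.
\]
Here $\iota$ must be applicable to row $i$. For such a multiset,
\begin{equation}\label{eq:rem}
\frac{z(B)}\lambda=w+A_i+C_{t(\iota)}+\operatorname{res}(\iota,d_i^k).
\end{equation}
If $\iota$ fails, this exceeds $W$ in absolute value, and $B$ is not a bundle. If $\iota$ fires and has a target, \eqref{eq:rem} equals $\mu^{k+1}_{i,t(\iota)}$. If $\iota$ is an output instruction for register $r$, \eqref{eq:rem} equals $\sigma_{i,r}$, by \eqref{eq:stored}. Thus the output instructions reproduce all the $\alpha_i$, all the $\beta_\iota$, and $\pm1$. All these values lie in $[-1,1]$, so the corresponding multisets are bundles. At time $T$ no instruction is applicable. This proves the claim.

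\medskip\noindent\emph{Step 5: proof of (i).}
Let $x_k$ be the supremum of the masses of circulations on $[0,W]$ with steps in $E_k$. Take one of them, with mass $x$ and $k\le T$, and apply Lemma~\ref{lem:ind}. Let $\lambda x'$ be the total mass of the $\rho_B$ with $13$ pieces, and let $\lambda x''=|\rho_{\{1\}}|$. By \eqref{eq:ind1} and \eqref{eq:ind2},
\[
x'+x''\le W,\qquad x=\lambda(14x'+2x'')\le\lambda(12x'+2W).
\]
Remove $\rho_{\{1\}}$ from both sums in \eqref{eq:ind1}, and divide positions and masses by $\lambda$. By Step 4, this gives a circulation on $[0,W]$ with steps in $E_{k+1}$ and mass $x'$. Hence $x_k\le\lambda(12x_{k+1}+2W)$. Now $x^*=\lambda(12x^*+2W)$ and $x_{T+1}=0$, so
\[
x_0\le x^*\big(1-(12\lambda)^{T+1}\big)<x^*.
\]

\medskip\noindent\emph{Step 6: proof of (ii).}
Let $T=\infty$. Take a balanced circulation on $[0,W]$ with steps in $E_{k+1}$, frequency $f'$ and mass $x'$. Multiply positions and masses by $\lambda$. Assign the measure belonging to each step $z$ to one bundle of $E_k$ with remainder $\lambda z$, and assign the unused part of $\Leb_{\lambda W}$ to the bundle $\{1\}$. Then \eqref{eq:ind1} holds. Form the lift, ordering each bundle of $13$ pieces as follows: one $\mu$-piece, then $\beta_\iota$, then the other ten $\mu$-pieces, then $\alpha_i$.

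We check the load. It is Lebesgue measure on $[0,\lambda W]$ and on $[1,1+\lambda W]$. For $1\le\ell\le12$, the positions after $\ell$ pieces lie within $0.015$ of $\ell/13$, so we may treat each $\ell$ separately.
\begin{itemize}
\item Let $\ell=1$. Distinct $\mu$-pieces have distinct labels, so by \eqref{eq:sep} they differ by more than $\lambda W$. The load is therefore a sum of translates, with disjoint supports, of parts of $\sum_B\rho_B$.
\item Let $\ell\ge2$. The pieces still to come are $\alpha_i$ and $12-\ell$ pieces $\mu^k_{i,y}$. Their labels sum to $-(\ell-1)A_i+\sum C_y$, and this expression determines them. So different multisets of remaining pieces have sums at least $\eta-44\theta>\lambda W$ apart. Counting backwards from $[1,1+\lambda W]$, we see that the load is a sum of translates, with disjoint supports, of parts of $\sum_B\tau_{z(B)}\rho_B$.
\end{itemize}
In both cases the load is at most Lebesgue measure, by \eqref{eq:ind1}. The lift is thus a circulation with steps in $E_k$ and mass $\lambda(12x'+2W)$. It is balanced, because for $\Q$-linear $\chi$ its frequency $f$ satisfies
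\[
\sum_{z\in E_k}f(z)\chi(z)=\sum_B|\rho_B|\,\chi(z(B))=\lambda\sum_{z\in E_{k+1}}f'(z)\chi(\lambda z)=0 .
\]

Start from the zero circulation for $E_k$ and lift $k$ times. This gives a balanced circulation with steps in $E_0$ and mass $x^*(1-(12\lambda)^k)$. The defining conditions are closed under weak convergence, so a subsequential limit as $k\to\infty$ proves (ii).
\end{proof}

We cannot apply Lemma~\ref{lem:circ} yet, because the frequency in (ii) depends on the whole run of the machine. The next lemma prescribes a surplus of every step and lets the unused part cancel in bundles with remainder zero. Fix a real algebraic number $\omega>0$ of degree at least $4$ over $\Q(\theta)$, and let $\K=\Q(\theta,\omega)$.

\begin{lemma}\label{lem:free}
From a finite set $E\subset\Q(\theta)\cap[-1,1]$ with $\pm1\in E$ and $0\notin E$, one can compute a distribution $G$ with at most $2|E|+5$ atoms, all in $\K$, and with rational probabilities, such that:
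\begin{enumerate}[(i)]
\item if $G\in\DU$, there is a circulation on $[0,W]$ with steps in $E$ and mass $x^*$;
\item if there is a balanced circulation on $[0,W]$ with steps in $E$ and mass $x^*$, then $G\in\DU$.
\end{enumerate}
\end{lemma}

\begin{proof}
The balanced functions $E\to[0,\infty)$ form a rational polyhedral cone, which is nonzero because $\pm1\in E$. Compute nonzero integer generators $n_1,\dots,n_s$. Each is a multiset of elements of $E$ with sum zero. Scale them to have a common size $K$, so large that $h=x^*/K$ satisfies $2sh\le W-x^*$.

Choose positive integer multiples $P,P',H$ of $\omega,\omega^2,\omega^3$, respectively, so that all the weights in the following table of \emph{items} are positive.
\[
\begin{array}{c|c|c|c}
\text{item}&\text{weight}&\text{offset}&\text{frequency}\\\hline
a_z\ (z\in E)&P+z&z&h\sum_jn_j(z)\\
\bar a_z\ (z\in E)&P'-z&0&h\sum_jn_j(z)\\
b_0&H-P-P'&0&x^*\\
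b_1&H-KP&0&(s-1)h\\
b_2&H-KP'&0&(s-1)h
\end{array}
\]
The numbers $1,\omega,\omega^2,\omega^3$ are linearly independent over $\Q(\theta)$. A multiset of items with total weight $H$ therefore contains exactly one of $b_0,b_1,b_2$, and is of one of three kinds:
\begin{itemize}
\item $\{a_z,\bar a_z,b_0\}$, with total offset $z$;
\item $b_1$ and $K$ items $a_z$ whose indices sum to zero, with total offset $0$;
\item $b_2$ and $K$ items $\bar a_z$ whose indices sum to zero, with total offset $0$.
\end{itemize}

Give each item the step $\Lambda\cdot\text{weight}+\text{offset}$. Add the return $-\Lambda H$ with frequency $x^*+2(s-1)h$, and put $L=\Lambda H+W$. We apply Lemma~\ref{lem:ind} with $N=\Lambda H$ and $L'=W$. Only finitely many multisets have weight at most $2H$. Hence, for all $\Lambda$ beyond a computable bound:
\begin{itemize}
\item the steps of the items are distinct and positive, $\Lambda H>W$, and the total frequency is at most $L$;
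\item the bundles are exactly the multisets of weight $H$, and their remainders are their total offsets;
\item two multisets with different weights, both at most $H$, have step sums more than $W$ apart.
\end{itemize}
Choose such a $\Lambda\in\K$ with $L/x^*\in\N$, and define $G$ by \eqref{eq:G}. All frequencies are rational multiples of $x^*$, so the probabilities of $G$ are rational.

(i) If $G\in\DU$, Lemmas~\ref{lem:circ} and~\ref{lem:ind} give an induced circulation on $[0,W]$. The bundles containing $b_0$ have total mass $x^*$ and remainders in $E$. All other bundles have remainder zero, and we remove them.

(ii) Let $(\nu_z)$ be the given circulation, with load $\bar\nu$ and frequency $f$. Write $f=\sum_jt_jn_j$ with $t_j\ge0$. Comparing masses gives $\sum_jt_j=h$. Assign $\nu_z$ to the bundle $\{a_z,\bar a_z,b_0\}$. For each $j$, the multiset $n_j$ defines one bundle of the second kind and one of the third. Assign to each of these two the measure
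\[
\varepsilon_j(\Leb_W-\bar\nu),\qquad\varepsilon_j=\frac{h-t_j}{W-x^*}.
\]
Since $2\sum_j\varepsilon_j\le1$, condition \eqref{eq:ind1} holds. By \eqref{eq:ind2}, the lift has exactly the prescribed frequencies.

Order the first kind of bundle as $a_z,\bar a_z,b_0$, and put $b_1$ or $b_2$ first in the others. Initial segments of different weights lead to disjoint sets of positions, so we check the load one weight at a time. At weights $0$ and $H$ it is bounded by \eqref{eq:ind1}. At weight $P+z$ it is a translate of $\nu_z$, and at weight $P+P'$ it is a translate of $\bar\nu$. Every other weight is reached only by bundles of the second and third kinds, at most once by each, so the density there is at most $2\sum_j\varepsilon_j\le1$. The lift is a circulation, and Lemma~\ref{lem:circ} gives $G\in\DU$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Given $c$, compute $E_0$ by Lemma~\ref{lem:machine}, and then a distribution $G_c$ by Lemma~\ref{lem:free}. Its atoms lie in $\K$, and their number is bounded independently of $c$. By the two lemmas, $G_c\in\DU$ if and only if the machine does not halt on $c$. Lemma~\ref{lem:semi} gives the reduction in the other direction.
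\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:semialg}]
Such a family would make the positive instances in Theorem~\ref{th:main} recursively enumerable. The negative instances are recursively enumerable by Lemma~\ref{lem:semi}, so the problem would be decidable.
\end{proof}

\section{Distributions with rational atoms}\label{sec:rat}

If the atoms are rational, they lie on a common grid and membership in $\DU$ is a finite linear program. This program can be exponentially larger than the description of the distribution. We now determine the complexity of the problem.

\begin{theorem}\label{th:pspace}
For finitely supported distributions whose atoms and probabilities are rational numbers written in binary, membership in $\DU$ is PSPACE-complete under polynomial-time many-one reductions.
\end{theorem}

We reduce from a problem that is invariant under changing all signs. This symmetry will determine the frequencies.

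\begin{lemma}\label{lem:qp}
It is PSPACE-hard to decide the truth of formulas
\begin{equation}\label{eq:qp}
Q_n\xi_n\cdots Q_1\xi_1:\quad a_1\xi_1+\dots+a_n\xi_n=0,
\end{equation}
where $Q_i\in\{\exists,\forall\}$, $\xi_i\in\{-1,1\}$, and the $a_i$ are integers in binary.
\end{lemma}

\begin{proof}
Truth of quantified Boolean formulas in 3-CNF is PSPACE-complete (Stockmeyer and Meyer, 1973). Code true and false by $1$ and $-1$. Add an outermost existential variable $\xi_*$, and two innermost existential variables $\zeta,\zeta'$ for each clause. Replace the clause $\ell_1\vee\ell_2\vee\ell_3$ by the equation
\[
\ell_1+\ell_2+\ell_3+\xi_*+\zeta+\zeta'=0.
\]
For $\xi_*=-1$, this is solvable in $\zeta,\zeta'$ exactly when the clause holds. Changing all signs shows that $\xi_*=1$ gives an equivalent formula. The left sides have absolute value at most $6$, so we may combine the equations into one using distinct powers of $7$.
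\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:pspace}]
\emph{Hardness.} Take a formula \eqref{eq:qp}. For $i=1,\dots,n$ in turn, list an \emph{agreement stage} for $\xi_i$, followed by a \emph{branching stage} for $\xi_i$ if $Q_i=\forall$. Number the stages $1,\dots,K$, and let $i(k)$ be the index of the variable at stage $k$.

A $0$-\emph{tree}, or \emph{leaf}, is a solution $\xi\in\{-1,1\}^n$ of the equation. At an agreement stage, a $k$-tree is a $(k-1)$-tree whose leaves agree on $\xi_{i(k)}$. At a branching stage, it is a pair of $(k-1)$-trees with opposite values of $\xi_{i(k)}$. Let $s_k=2^j$, where $j$ is the number of branching stages among $1,\dots,k-1$. A $(k-1)$-tree has $s_k$ leaves.

A $K$-tree exists if and only if the formula is true. Indeed, the plays of a winning strategy form a $K$-tree. Conversely, in a $K$-tree, the leaves of a subtree formed at the last stage for $\xi_i$ agree on $\xi_{i+1},\dots,\xi_n$, by the later agreement stages. By induction on $i$, this subtree witnesses the formula with those values substituted.

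Let $D=(n+1)(1+\max_i|a_i|)$ and $N_0=nD^{n+1}+\sum_{i=1}^nD^i$. Let $N_k=11s_k$ at an agreement stage and $N_k=9s_k$ at a branching stage. We use the following integer vectors, with coordinates $0,\dots,K$.
\begin{itemize}
\item For each $i$, the vector $v_i^\pm$ has coordinate $0$ equal to $D^{n+1}+D^i\pm a_i$. At stages $k$ with $i(k)=i$, the coordinate of $v_i^+$ is $5$ and that of $v_i^-$ is $4$. The other coordinates vanish.
\item For each agreement stage $k$, let
\[
g_k^+=(N_0,\dots,N_{k-1},6s_k,0,\dots,0),\qquad g_k^-=(N_0,\dots,N_{k-1},7s_k,0,\dots,0).
\]
\item For $0\le k\le K$, let $r_k=(N_0,\dots,N_{k-1},-N_k,0,\dots,0)$.
\end{itemize}
These are the \emph{items of level} $0$. For $k\ge1$, the items of level $k$ are the vectors $g_j^\pm,r_j$ with $j\ge k$, and the $(k-1)$-trees. A tree is identified with the sum of $v_i^{\xi_i}$ over all $i$ and all its leaves $\xi$. The \emph{weight} of an item of level $k$ is its coordinate $k$, which is a positive integer except for $r_k$.

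Consider a multiset of items of level $k$, other than $r_k$, with total weight $N_k$. It may be a single $g_j^\pm$ or $r_j$ with $j>k$. Otherwise it forms a $k$-tree, for the following reasons.
\begin{itemize}
\item For $k=0$ it has at most $n$ items. Reduction modulo $D$ shows that the terms $\pm a_i$ sum to zero. The digits in base $D$ then show that each $i$ occurs once.
\item At an agreement stage, trees have weights in $[4s_k,5s_k]$. The total $11s_k$ arises only from one tree of weight $5s_k$ with $g_k^+$, or one of weight $4s_k$ with $g_k^-$. These two weights mean that the leaves agree.
\item At a branching stage, trees have weight $4s_k$ or $5s_k$, and the total $9s_k$ requires one of each.
\end{itemize}
Conversely, every item of level $k+1$ arises in this way, and its coordinates beyond $k$ are the sums of those of its constituents.

Put $L_{K+1}=1$, and define downwards $\Lambda_k=(N_k+3)L_{k+1}$ and $L_k=\Lambda_kN_k+L_{k+1}$. These integers have polynomially many bits. An item $u$ of level $k$ is given the step $\sum_{j\ge k}\Lambda_ju_j$. Then $r_k$ gives the return $-\Lambda_kN_k$.

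Since $|u_j|\le N_j$ for $j>k$, each step is within $L_{k+1}$ of $\Lambda_k$ times its weight. So all steps other than the return are positive, and a multiset of total weight $t$ has step sum within $tL_{k+1}$ of $t\Lambda_k$. By the choice of $\Lambda_k$, the bundles for $N=\Lambda_kN_k$ and $L'=L_{k+1}$ are exactly the multisets of weight $N_k$. Their remainders are the steps of level $k+1$.

By Lemma~\ref{lem:ind}, a nonzero circulation on $[0,L_0]$ with the steps of level $0$ induces one at every level. At level $K$ it requires a bundle, that is, a $K$-tree. So the formula is true.

Conversely, suppose that the formula is true. Take a $K$-tree and the tree obtained from it by changing all signs. Regard them as a closed walk of two zero steps at the point $0$. For $k=K,\dots,0$, replace each step of level $k+1$ by its bundle followed by $r_k$. This gives a closed walk in $[0,L_k-1]$. By the sign symmetry, the final walk uses the items the following numbers of times:
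\[
\#v_i^\pm=s_{K+1},\qquad\#g_k^\pm=\frac{s_{K+1}}{s_k},\qquad
\#r_k=\frac{2s_{K+1}}{s_{k+1}}+\sum_{j>k}\big(\#g_j^++\#g_j^-+\#r_j\big).
\]
Here $\#g_j^\pm=0$ at branching stages. These numbers do not depend on the tree, and can be computed in polynomial time. Let $\ell$ be the total count over all items, and let $f$ be the counts divided by $\ell$. Translating the walk by $t\in[0,1]$, with weight $\mathrm dt/\ell$, gives a circulation on $[0,L_0]$ with frequency $f$. Hence the distribution \eqref{eq:G}, with this $f$ and $L=L_0$, belongs to $\DU$ exactly when the formula is true.

\medskip\noindent\emph{Membership in PSPACE.}
Let $G=\sum_{j=1}^mp_j\delta_{s_j}$ have distinct atoms with common denominator $M$. Then $G\in\DU$ if and only if $G$ is the distribution of $(I+J+1)/M$ for some $I,J$ uniform on $\{0,\dots,M-1\}$. This is the grid reduction in Chaudhary and Khandelwal (2026), and it follows from the two constructions in the proof of Lemma~\ref{lem:semi}.

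Form a bipartite graph on two copies of $\{0,\dots,M-1\}$, with an edge of type $j$ between $i$ and $i'$ when $i+i'+1=Ms_j$. By Birkhoff's theorem, $G\in\DU$ if and only if $Mp$ lies in the convex hull of the vectors of type counts of perfect matchings. These are integer vectors in $[0,M]^m$, so their convex hull is defined by inequalities whose coefficients have polynomially many bits. We may take the coefficients nonnegative, since the counts sum to $M$. All such coefficient vectors $u$ can be enumerated in polynomial space. It remains to compute the least weight of a perfect matching when edges of type $j$ have weight $u_j$, or to find that there is none.

We use two results of Fenner et al.\ (2016, Section~3). First, in a bipartite graph, all perfect matchings contained in the union of the minimum-weight perfect matchings have minimum weight. Second, uniform circuits of depth polylogarithmic in $M$ construct a family of edge weightings, with $O(\log^2M)$ bits per weight, that has the following property: every bipartite graph on these vertices with a perfect matching has a unique lightest one under some member of the family.

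Let $\Gamma$ exceed the weight of every matching under every member $u'$ of the family. Following Mulmuley et al.\ (1987), compute the determinant of the biadjacency matrix with entries $2^{\Gamma u+u'}$ on the edges. If there is no perfect matching, all these determinants vanish. Otherwise, let $u_{\min}$ be the least $u$-weight. Every determinant is divisible by $2^{\Gamma u_{\min}}$, and by the two results above, some determinant is not divisible by $2^{\Gamma(u_{\min}+1)}$. This determines $u_{\min}$. The matrices have exponential size, and determinants can be computed in space polylogarithmic in the size of the matrix (Berkowitz, 1984; Borodin, 1977). So the computation uses polynomial space.
\end{proof}

\section{An application}\label{sec:app}

A distribution $F$ is \emph{$n$-completely mixable} if $n$ copies of $F$ are jointly mixable. For $n=2$ this just means that $F$ is symmetric. For $n\ge3$, explicit criteria are known for special classes, such as monotone densities (Wang and Wang, 2016). Our results show that there is no algorithmic criterion for finite mixtures of uniform distributions and point masses.

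\begin{proposition}\label{prop:mix}
Fix $n\ge3$. Consider finite mixtures of point masses and uniform distributions on intervals, with atoms and endpoints in $\K$ and with rational mixing weights. Joint mixability of $n$ such distributions is undecidable, and so is $n$-complete mixability of one such distribution. Both problems are PSPACE-hard when all the parameters are rational.
\end{proposition}

\begin{proof}
Let $G$ be finitely supported. We may assume that it has mean $1$ and support in $[0,2]$, since otherwise $G\notin\DU$. Let $F_1=F_2={\rm U}[0,1]$, let $F_3$ be the distribution of $-S$ for $S\sim G$, and let $F_i=\delta_0$ for $3<i\le n$. The means sum to zero, so $(F_1,\dots,F_n)$ is jointly mixable if and only if $G\in\DU$.

Put $t_i=10n(n+1)^i$ and $F=\frac1n\sum_i\tau_{t_i}F_i$. If $X_i\sim F_i$ have constant sum, a uniformly random permutation of $(X_1+t_1,\dots,X_n+t_n)$ shows that $F$ is $n$-completely mixable.

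Conversely, let $Z_1,\dots,Z_n\sim F$ have constant sum. This sum equals $\sum_it_i$. Each $Z_j$ is within $2$ of exactly one $t_{i_j}$. Since all the $t_i$ are multiples of $10n$, we get $\sum_jt_{i_j}=\sum_it_i$. Comparing digits in base $n+1$ shows that each index occurs once. Let $X_i+t_i$ be the variable that lies near $t_i$. Then $X_i\sim F_i$ and $\sum_iX_i=0$.

Thus both problems are at least as hard as membership in $\DU$, and Theorems~\ref{th:main} and~\ref{th:pspace} apply.
\end{proof}

\begin{remark}
Mixability is often tested numerically by discretizing the margins. The linear programs in Lemma~\ref{lem:semi} reject every distribution outside $\DU$ once the grid is fine enough. By Theorem~\ref{th:main}, no computable function of the input bounds the grid size that is needed.
\end{remark}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

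Berkowitz, S. J. (1984). On computing the determinant in small parallel time using a small number of processors. \emph{Information Processing Letters} 18, 147--150.

Borodin, A. (1977). On relating time and space to size and depth. \emph{SIAM Journal on Computing} 6, 733--744.

Boshernitzan, M. and Kornfeld, I. (1995). Interval translation mappings. \emph{Ergodic Theory and Dynamical Systems} 15, 821--832.

Chaudhary, P. and Khandelwal, K. (2026). Sums of two dependent uniform random variables: a characterization by joint tail bounds. arXiv:2610.24197.

Durand, B., Romashchenko, A. and Shen, A. (2012). Fixed-point tile sets and their applications. \emph{Journal of Computer and System Sciences} 78, 731--764.

Embrechts, P., Puccetti, G. and R\"uschendorf, L. (2013). Model uncertainty and VaR aggregation. \emph{Journal of Banking and Finance} 37, 2750--2764.

Fearnley, J. and Jurdzi\'nski, M. (2015). Reachability in two-clock timed automata is PSPACE-complete. \emph{Information and Computation} 243, 26--36.

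Fenner, S., Gurjar, R. and Thierauf, T. (2016). Bipartite perfect matching is in quasi-NC. \emph{Proceedings of STOC 2016}; arXiv:1601.06319.

Goldstein, S., Kuna, T., Lebowitz, J. L. and Speer, E. R. (2017). Translation invariant extensions of finite volume measures. \emph{Journal of Statistical Physics} 166, 765--782.

Haus, U.-U. (2015). Bounding stochastic dependence, joint mixability of matrices, and multidimensional bottleneck assignment problems. \emph{Operations Research Letters} 43, 74--79.

Mao, T., Wang, B. and Wang, R. (2019). Sums of standard uniform random variables. \emph{Journal of Applied Probability} 56, 918--936.

Mao, T. and Wang, R. (2015). On aggregation sets and lower-convex sets. \emph{Journal of Multivariate Analysis} 138, 170--181.

Minsky, M. L. (1967). \emph{Computation: Finite and Infinite Machines}. Prentice-Hall.

Mulmuley, K., Vazirani, U. V. and Vazirani, V. V. (1987). Matching is as easy as matrix inversion. \emph{Combinatorica} 7, 105--113.

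Nordh, G. (2017). A note on X-rays of permutations and a problem of Brualdi and Fritscher. arXiv:1707.03928.

Rauzy, G. (1979). \'Echanges d'intervalles et transformations induites. \emph{Acta Arithmetica} 34, 315--328.

Stockmeyer, L. J. and Meyer, A. R. (1973). Word problems requiring exponential time. \emph{Proceedings of STOC 1973}, 1--9.

Strassen, V. (1965). The existence of probability measures with given marginals. \emph{Annals of Mathematical Statistics} 36, 423--439.

Wang, B. and Wang, R. (2016). Joint mixability. \emph{Mathematics of Operations Research} 41, 808--826.

Wang, R. (2015). Current open questions in complete mixability. \emph{Probability Surveys} 12, 13--32.

\endgroup
\end{document}
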